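# Minimal modules for orthogonal and symplectic Lie algebras in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the modules of minimal dimension for the reduced enveloping algebras of $\mathfrak{so}_N$ and $\mathfrak{sp}_N$, for every $p$-character and every $p>2$. We construct all of them, determine all isomorphisms between them, and count them. In particular each is parabolically induced from a rigid $p$-character, as conjectured by Goodwin, Topley and Westaway. We also present the abelianisation of every finite $W$-algebra of type B, C or D by quadratic monomial relations, in odd characteristic and over $\mathbb C$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>2$. Let $V$ be an $N$-dimensional space with a nondegenerate form satisfying $\langle v,w\rangle=\epsilon\langle w,v\rangle$, where $\epsilon=\pm1$. Let $G$ be its isometry group and $\mathfrak g=\mathfrak g(V)=\operatorname{Lie}G$, and put $\kappa(x,y)=\frac12\operatorname{tr}(xy)$. For $x\in\mathfrak g$, let $U_x(\mathfrak g)$ be the reduced enveloping algebra with $p$-character $\kappa(x,\cdot)$.

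By Premet's theorem [Pr1], every finite-dimensional $U_x(\mathfrak g)$-module has dimension divisible by $p^{\frac12\dim Gx}$. A module of exactly this dimension is called *minimal*. Minimal modules are simple, and they always exist [PT2].

### Previous results

- Goodwin and Topley classified the minimal modules of $\mathfrak{gl}_N$ [GT2].
- Goodwin, Topley and Westaway [GTW2] call the general classification a central open problem. In types B, C, D they prove that a minimal module is induced from a rigid $p$-character if $x$ lies in a unique sheet, or if the module is stable under the centraliser of $x$. They conjecture that no hypothesis is needed (end of §1.1), and ask when two induced modules are isomorphic (end of §6).
- Over $\mathbb C$, the abelianised finite $W$-algebra $U(\mathfrak g,e)^{\rm ab}$ is a polynomial ring exactly when $e$ lies in a unique sheet [PT1]. Topley proved that it is reduced and that its components correspond to sheets [To]. Its points are induced from rigid orbits [GTW1].

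We solve the classification problem in types B, C, D. It suffices to treat nilpotent $x$. Indeed, by [FP, Theorem 3.2 and Corollary 3.3], parabolic induction and a character twist identify minimal $U_x(\mathfrak g)$-modules with minimal $U_{x_n}(\mathfrak g^{x_s})$-modules. The algebra $\mathfrak g^{x_s}$ is a product of $\mathfrak g(\ker x_s)$ and general linear algebras, and [GT2] covers the latter.

### Parameters

Let $e\in\mathfrak g$ be nilpotent of Jordan type $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$. Put
$$g_i=\lambda_i-\lambda_{i+1},\qquad m_i=\lfloor g_i/2\rfloor\qquad(1\le i\le n,\ \lambda_{n+1}=0).$$
Call $i$ *self-dual* if $(-1)^{\lambda_i}=-\epsilon$. The other indices come in *pairs* $\{i,i+1\}$ with $\lambda_i=\lambda_{i+1}$.

Following [PT1], an index $j<n$ is a *2-step* if $j$ and $j+1$ are self-dual, $g_{j+1}>0$, and either $j=1$ or $g_{j-1}>0$. Let $\Delta$ be the set of 2-steps. For $j\in\Delta$ and $J\subseteq\Delta$ put
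$$\partial j=\{i=j\pm1: i\ge1,\ g_i\text{ even}\},\qquad \partial J=\bigcup_{j\in J}\partial j .$$

For $c\in k$, let $Y^c$ be the reduced variety of tuples consisting of monic polynomials $P_i(t)$ of degree $m_i$ $(1\le i\le n)$ and scalars $\theta_j$ $(j\in\Delta)$, subject to
$$\theta_j\theta_{j+1}=0,\qquad \theta_jP_i(c)=0\quad(i\in\partial j).\tag{1}$$
We set $\theta_i=0$ for $i\notin\Delta$. The *support* of a point is $\{j:\theta_j\ne0\}$. Write $X=Y^0$ and $Y=Y^{1/4}$.

Call $J\subseteq\Delta$ *sparse* if it contains no two consecutive integers, or equivalently if $J\cap\partial J=\emptyset$. For sparse $J$ put
$$r_i=m_i+1\ \ (i\in J),\qquad r_i=m_i-1\ \ (i\in\partial J),\qquad r_i=m_i\ \text{ otherwise}.$$
Let $\mathfrak z_J=\prod_ik^{r_i}$, with coordinates $a_{i,s}$. Let $W_J$ be the product of the Weyl groups of type $D_{r_i}$ for $i\in J$ and $B_{r_i}$ for $i\notin J$, acting by signed permutations.

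Put $\Pi_i(t)=\prod_s(t-a_{i,s}^2)$ and fix $\sqrt{-1}\in k$. Define $\psi^c_J:\mathfrak z_J\to Y^c$ as follows.

- For $j\in J$, put $\theta_j=\prod_s(\sqrt{-1}\,a_{j,s})$ and define $P_j$ by $tP_j+\theta_j^2=\Pi_j$.
- For $i\notin J$, put $\theta_i=0$. Put $P_i=(t-c)\Pi_i$ if $i\in\partial J$, and $P_i=\Pi_i$ otherwise.

This map identifies $\mathfrak z_J/W_J$ with the affine space
$$Y^c_J=\{\theta_l=0\ (l\notin J),\ P_i(c)=0\ (i\in\partial J)\},$$
and these spaces cover $Y^c$. Write $\psi_J:\mathfrak z_J\to X_J$ when $c=0$, and $\upsilon_J:\mathfrak z_J\to Y_J$ when $c=\frac14$.

Call a sparse set $J$ *closed* if it equals $\bar J=\{j\in\Delta:\partial j\subseteq\partial J\}$.

### The modules

In §2 we attach a rigid partition $\lambda^J$ to each closed $J$. A *$J$-datum* is a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$ with
$$V=V_0\oplus\bigoplus_{i}\bigoplus_{s=1}^{r_i}(V_{i,s}\oplus V_{i,s}^*),\qquad \dim V_{i,s}=i,\qquad \mathfrak l=\mathfrak g(V_0)\oplus\bigoplus\mathfrak{gl}(V_{i,s}),$$
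such that $e\in e_0+\mathfrak n$ for some $e_0\in\mathfrak g(V_0)$ of type $\lambda^J$. Such data exist. Fix any one for each closed $J$, with the summands $V_{j,1},V_{j,1}^*$ labelled as in Lemma 8.

In §3 we construct an explicit minimal $U_{e_0}(\mathfrak g(V_0))$-module $K_{\lambda^J}$. Regard $a\in\mathfrak z_J$ as the character $\sum a_{i,s}\operatorname{tr}_{V_{i,s}}$ of $\mathfrak l$, and let $\rho=\frac12\operatorname{tr}\operatorname{ad}|_{\mathfrak n}$. For $a\in\mathfrak z_J(\mathbb F_p)$ put
$$I_J(a)=U_e(\mathfrak g)\otimes_{U_e(\mathfrak p)}(k_{a-\rho}\otimes K_{\lambda^J}).$$

### Results

We exclude the abelian algebras $\mathfrak{so}_1$ and $\mathfrak{so}_2$.

**Theorem A.**

1. The isomorphism classes of minimal $U_e(\mathfrak g)$-modules are in bijection with the points of $Y$ for which every polynomial $u^2P_i(u^2)+\theta_i^2$ has all its roots in $\mathbb F_p$.
2. The module $I_J(a)$ corresponds to $\upsilon_J(a)$. Every minimal module has this form, so it is induced from a rigid $p$-character. We have $I_J(a)\cong I_{J'}(b)$ if and only if $\upsilon_J(a)=\upsilon_{J'}(b)$. In particular $I_J(a)\cong I_J(b)$ if and only if $b\in W_Ja$.
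3. With $\ell=(p-1)/2$, the number of minimal modules is
$$\sum_{J\text{ sparse}}2^{|J|}\prod_{j\in J}\binom{\ell+r_j-1}{r_j}\prod_{i\notin J}\binom{\ell+r_i}{r_i}.$$

For example, take $\lambda=(2,2)$ in $\mathfrak{sp}_4$. Then $Y$ is a pair of crossing lines, and there are $(3p-1)/2$ minimal modules. For $\lambda=(3,3)$ in $\mathfrak{so}_6\cong\mathfrak{sl}_4$ there are $p(p+1)/2$, in agreement with [GT2].

**Theorem B.** There is an isomorphism $U(\mathfrak g,e)^{\rm ab}\cong k[Y]$. Thus (1) is a presentation of $U(\mathfrak g,e)^{\rm ab}$. The same presentation holds over $\mathbb C$.

We do not classify minimal modules in exceptional types, where induction from rigid orbits already fails over $\mathbb C$ [BG]. The following result does apply to all orbits in all types.

**Theorem C.** Let $\mathfrak g$ be the Lie algebra of any simple, simply connected group for which $p$ is very good, and let $e\in\mathfrak g$ be nilpotent. A minimal $U_e(\mathfrak g)$-module that is not an isolated point of $\operatorname{Spec}U(\mathfrak g,e)^{\rm ab}$ is induced from a proper parabolic subalgebra. The number of minimal modules that are not so induced is bounded in terms of the root system, independently of $p$.

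### Method

We first show that the zero scheme of the Poisson structure on the transverse slice is $X$. Proving reducedness through quadratic relations is Topley's strategy in characteristic zero [To], where he uses Yangian presentations and the Weinstein splitting theorem. We use hermitian polynomial matrices instead, a variant of the type A slices of [MV]. This works for every odd $p$.

We then glue the families of induced modules, using the eigenvalues of the Casimir operator on $V\otimes E$ for a module $E$. To compute these for rigid orbits, we give a modular version of Brylinski's quantisation [Br] of the Kraft–Procesi construction [KP].

## 2. Partitions

Let $J$ be sparse. For $j,l\in\Delta$ we have $l\in\partial j$ if and only if $j\in\partial l$. It follows that $\bar J\cap\partial J=\emptyset$. Since $\partial\bar J=\partial J$, the set $\bar J$ is sparse and closed. Adding zero coordinates embeds $\mathfrak z_J$ in $\mathfrak z_{\bar J}$, and $\psi^c_{\bar J}$ restricts to $\psi^c_J$.

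The Young diagram of $\lambda$ has $g_i$ columns of length $i$. Define $\lambda^J$ in two steps.

1. For each $i$, delete $m_i$ pairs of columns of length $i$, or $m_i-1$ pairs if $i\in\partial J$.
2. For each $j\in J$, delete two adjacent columns of lengths $j+1$ and $j-1$. The second is empty if $j=1$.

Step 2 is possible. After step 1 no column of length $j$ remains, and two columns of each length $i\in\partial J$ remain. If $g_i$ is odd, one column of length $i$ remains and at most one of $i\pm1$ is a 2-step.

For $j\in J$, rows $j$ and $j+1$ change parity and become equal. All other rows keep their parity, and pairs stay equal. So $\lambda^J$ is again a Jordan type for the sign $\epsilon$.

Let $c_1\ge c_2\ge\cdots$ be the column lengths of $\lambda$. In the free abelian group on symbols $[x]$, put
$$\beta(\lambda)=\sum_rc_r\Big[\frac{c_r+(-1)^r\epsilon}2\Big],\qquad \langle i,a\rangle=i\Big[\frac i2+a\Big]+i\Big[\frac i2-a\Big].$$
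The arguments lie in $\frac12\mathbb Z$ here, and will later be read in $k$. The usual formula for centralisers [J, §3] is
$$\dim\mathfrak g^e=\tfrac12\sum_rc_r\big(c_r+(-1)^r\epsilon\big).\tag2$$

**Lemma 1.** Put $\beta_0=\beta(\lambda)-\sum_im_i\langle i,\frac12\rangle$. Then
$$\beta(\lambda^J)=\beta_0+\sum_{i\in\partial J}\langle i,\tfrac12\rangle-\sum_{j\in J}\langle j,0\rangle .$$
If $e_0\in\mathfrak g(V_0)$ has type $\lambda^J$, then $\dim\mathfrak g^e=\dim\mathfrak g(V_0)^{e_0}+\sum_ir_ii^2$. If $J$ is closed, then $\lambda^J$ is rigid.

*Proof.* Deleting two adjacent columns preserves the parity of the positions of the others. Each pair deleted in step 1 contributes $\langle i,\frac12\rangle$ to $\beta$. In step 2 the longer column has a position $r$ with $(-1)^r=-\epsilon$. The two columns therefore contribute $(j+1)[j/2]+(j-1)[j/2]=\langle j,0\rangle$. This proves the first identity. Applying the additive map $[x]\mapsto x$ and using (2) gives the second.

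A partition is rigid exactly when its gaps are at most $1$ and it has no 2-step. This is the Kempken–Spaltenstein criterion, valid in good characteristic by [PSt]. The gaps of $\lambda^J$ are at most $1$. Suppose that $j$ is a 2-step of $\lambda^J$. The parities described above give $j\in\Delta\setminus J$. For $i\in\partial j$, the gap $g_i$ is even and a column of length $i$ survives, so $i\in\partial J$. Hence $j\in\bar J\setminus J$. ∎

## 3. Explicit minimal modules

Let $E\ne0$ be a finite-dimensional $\mathfrak g$-module. Let $\Omega_{V,E}=\sum y_\alpha\otimes y^\alpha$ act on $V\otimes E$, where $y_\alpha,y^\alpha$ are $\kappa$-dual bases. The Casimir element acts on $V$ by $N-\epsilon$, so
$$\omega_E:=\Omega_{V,E}+\tfrac12(N-\epsilon)=\tfrac12\big(\mathrm{Cas}|_{V\otimes E}-1\otimes\mathrm{Cas}|_E\big).$$
The *spectrum* $\operatorname{sp}E$ is $(\dim E)^{-1}\sum[x]$, summed over the eigenvalues $x\in k$ of $\omega_E$ with algebraic multiplicity. Its coefficients are rational numbers. It is unchanged when $E$ is twisted by an element of $G$.

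**Proposition 2.** For every $V$ and every nilpotent $e$ of type $\lambda$, the construction below gives a minimal $U_e(\mathfrak g)$-module $K_\lambda$ with $\operatorname{sp}K_\lambda=\beta(\lambda)$.

*Proof.* For $e=0$ take the trivial module. Otherwise let $V'=V/\ker e$, of dimension $N'=N-c_1$, with the form $\langle\bar v,\bar z\rangle=\langle v,ez\rangle$ of sign $-\epsilon$. The map $e$ induces $e'\in\mathfrak g'=\mathfrak g(V')$. Its type $\lambda'$ is $\lambda$ with the first column removed. By induction we have $K'=K_{\lambda'}$.

*The oscillator module.* Let $\mathcal D$ be generated by $V\otimes V'$, with pure tensors written $w(v,v')$, subject to
$$[w(v,v'),w(z,z')]=\langle v,z\rangle\langle v',z'\rangle,\qquad w^p=\eta(w)^p,\quad\text{where }\eta(w(v,v'))=\langle\bar v,v'\rangle .$$
This is a central reduction of a Weyl algebra, so $\mathcal D=\operatorname{End}\mathbb S$ with $\dim\mathbb S=p^{NN'/2}$. Symmetrised quadratic elements give a Lie homomorphism $\mu:\mathfrak{sp}(V\otimes V')\to\mathcal D$ with $[\mu(y),w]=yw$. In particular $\mathfrak g\oplus\mathfrak g'$ acts on $\mathbb S$.

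Choose bases of $V$ with $\langle v^a,v_c\rangle=\delta_{ac}$, and likewise for $V'$. Define $F(z,v)\in\mathfrak g$ by $x\mapsto z\langle v,x\rangle-\epsilon v\langle z,x\rangle$. Then $\kappa(F(z,v),y)=\langle v,yz\rangle$ and $F(v,z)=-\epsilon F(z,v)$. Taking commutators with the generators and symmetrising gives
$$\sum_bw(z,v'_b)\,w(v,v'^b)=\mu(F(z,v))-\tfrac12\epsilon N'\langle z,v\rangle .\tag3$$
The same formula holds with $V$ and $V'$ interchanged.

The map $y\mapsto\mu(y)^p-\mu(y^{[p]})$ is $p$-semilinear. On the spanning set of elements with $\mu(y)=w^2$ it equals $\eta(w)^{2p}$. So the $p$-character of $\mathbb S$ is obtained by evaluating the quadratic expression $\mu(y)$ at $\eta$.

By (3), its value on $F(z,v)$ is $\langle v,ez\rangle$. Its value on $F(\bar z,\bar v)\in\mathfrak g'$ is $\langle ev,ez\rangle=-\langle\bar v,e'\bar z\rangle$. Thus $\mathbb S$ has $p$-character $e$ for $\mathfrak g$ and $-e'$ for $\mathfrak g'$.

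*Freeness.* We claim that $\mathcal D$ is a free left $U_{-e'}(\mathfrak g')$-module. We use a degeneration in the style of [PSk]. Grade $V$ so that the form has degree $0$ and $e$ has degree $2$, and put $\deg\bar v=\deg v+1$. Give a generator $w$ of degree $i$ the filtration degree $i+1$.

Since $\eta$ is supported in degree $-1$, the PBW basis shows that this filtration is finite. Its associated graded algebra is the commutative local algebra $S(V\otimes V')/(w^p-\eta(w)^p)$.

Suppose that the quadratic expression $\mu(y)$, with $y\in\mathfrak g'$, has zero differential at $\eta$. Then $\eta(yw)=0$ for all $w$, so $y=0$ because $V\to V'$ is onto. Hence, for a homogeneous basis $y_1,\dots,y_r$ of $\mathfrak g'$, we can choose homogeneous $w_1,\dots,w_s$ so that the differentials of the $\mu(y_i)$ and $w_j$ form a basis of the cotangent space at $\eta$.

The symbols of these elements generate $\operatorname{gr}\mathcal D$ and have scalar $p$th powers. By counting, their monomials with exponents below $p$ form a basis. The corresponding ordered monomials form a basis of $\mathcal D$, which proves the claim.

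*The module.* For a $U_{e'}(\mathfrak g')$-module $E$ put $\Theta(E)=(\mathbb S\otimes E)^{\mathfrak g'}$. The module $\mathcal D\otimes E$ is free over $U_0(\mathfrak g')$, whose regular module has one-dimensional invariants. Also $\mathcal D$ is a direct sum of copies of $\mathbb S$. So $\Theta$ multiplies dimensions by $p^{NN'/2-\dim\mathfrak g'}$.

Define $K_\lambda=\Theta(K')$. By (2),
$$\dim\mathfrak g^e-\dim\mathfrak g'^{e'}=\tfrac12c_1(c_1-\epsilon)=\dim\mathfrak g+\dim\mathfrak g'-NN' .$$
The two orbit dimensions therefore differ by $NN'-2\dim\mathfrak g'$, and $K_\lambda$ is minimal.

*The spectrum.* Consider the $\mathfrak g'$-maps
$$T(v\otimes s)=\sum_bv'_b\otimes w(v,v'^b)s,\qquad T'(v'\otimes s)=\sum_av_a\otimes w(v^a,v')s$$
between $V\otimes\mathbb S$ and $V'\otimes\mathbb S$. We have $\Omega_{V,\mathbb S}(v\otimes s)=\sum_av_a\otimes F(v,v^a)s$, so (3) gives
$$-\epsilon T'T=\Omega_{V,\mathbb S}+N'/2,\qquad -\epsilon TT'=-\Omega_{V',\mathbb S}-N/2 .$$
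Tensor with $K'$ and take $\mathfrak g'$-invariants. We obtain maps between $V\otimes K_\lambda$ and $\Theta(V'\otimes K')$. On the latter space $-\Omega_{V',\mathbb S}=\Omega_{V',K'}+N'+\epsilon$. Hence
$$-\epsilon T'T=\omega_{K_\lambda}-\tfrac12(c_1-\epsilon),\qquad -\epsilon TT'=\Theta(\omega_{K'})-\tfrac12(c_1-\epsilon).$$
These two operators have the same nonzero eigenvalues, with multiplicity. The dimensions of the two spaces differ by $c_1\dim K_\lambda$. Applying $\Theta$ to the generalised eigenspaces of $\omega_{K'}$, we conclude that
$$\operatorname{sp}K_\lambda=c_1\big[\tfrac12(c_1-\epsilon)\big]+\operatorname{sp}K'=\beta(\lambda).\qquad∎$$

## 4. The slice and polynomial matrices

### 4.1 The model

For a matrix $B(u)$ put $B^*=B(-u)^{T}$. Call an $n\times n$ polynomial matrix *hermitian* if $B^*=-\epsilon B$. Call it *small* if $\deg B_{il}<\min(\lambda_i,\lambda_l)$ for all $i,l$.

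Let $C$ be block diagonal, with a block $1$ at each self-dual index and a block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at each pair. Write $i'$ for the partner of $i$, with $i'=i$ if $i$ is self-dual. Put
$$A_0=\operatorname{diag}(u^{\lambda_i})\,C,\qquad \mathcal A=A_0+\{\text{small hermitian matrices}\}.$$
Counting coefficients gives $\dim\mathcal A=\dim\mathfrak g^e$. Grade $k[\mathcal A]$ by giving the coefficient of $u^s$ in $(A-A_0)_{il}$ the degree $\lambda_i+\lambda_l-2s$. These degrees are at least $2$.

Let $\Lambda$ be a commutative $k$-algebra and $A\in\mathcal A(\Lambda)$. Since $A=\operatorname{diag}(u^{\lambda_i})(C+O(u^{-1}))$, division with remainder shows that $V_A=\Lambda[u]^n/A\Lambda[u]^n$ is free over $\Lambda$. It has basis $u^s\varepsilon_i$ with $0\le s<\lambda_i$, where the $\varepsilon_i$ are the standard vectors.

Let $\langle v,w\rangle_A$ be the coefficient of $u^{-1}$ in $v^*A^{-1}w$, expanded in powers of $u^{-1}$. This is a well-defined form of sign $\epsilon$ on $V_A$. Multiplication by $u$ is skew-adjoint for it.

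Elements of $\mathfrak g$ with the same Jordan form are $G$-conjugate [J, §1.4]. So we may take $V=V_{A_0}$, with $e$ equal to multiplication by $u$. Put $\deg u^s\varepsilon_i=2s+1-\lambda_i$. This gives the Dynkin grading $\mathfrak g=\bigoplus\mathfrak g(i)$, with cocharacter $\gamma$.

Identify $V_A$ with $V\otimes\Lambda$ using the bases, and write $\langle v,w\rangle_A=\langle v,G_Aw\rangle$. By homogeneity, the self-adjoint operator $G_A-1$ strictly lowers degrees in $V$. As $p\ne2$, the binomial series defines a self-adjoint square root of $G_A$. It is an isometry $V_A\to V\otimes\Lambda$. Transporting multiplication by $u$ along it gives $x_A\in\mathfrak g\otimes\Lambda$.

The component of $x_A$ in $\mathfrak g(i)$ is homogeneous of degree $2-i$ in $A$. Hence $x_A\in e+\mathfrak g(\le0)$.

For $i<n$ such that $\{i,i+1\}$ is not a pair, let $\sigma_i\in G$ act by $-1$ on the first $i$ Jordan blocks and by $1$ on the others. These elements generate an elementary abelian $2$-group $\Gamma$. It acts on $\mathcal A$ by conjugation with diagonal sign matrices, and $A\mapsto x_A$ is equivariant.

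### 4.2 The finite $W$-algebra

Let a one-dimensional torus act with weights $1,-1$ on the two Jordan blocks of each pair, and trivially on the other blocks. Its only possible weights on $\mathfrak g(-1)$ are $\pm1$. Each weight space is therefore Lagrangian for $\kappa(e,[\cdot,\cdot])$.

Let $\mathfrak m$ be the sum of one of them and $\mathfrak g(\le-2)$. Let $M$ be the corresponding unipotent group. It is normalised by $\Gamma$ and has dimension $d=\frac12\dim Ge$. Put
$$Q=U(\mathfrak g)/U(\mathfrak g)\{y-\kappa(e,y):y\in\mathfrak m\},\qquad \mathcal W=U(\mathfrak g,e)=Q^M .$$
We use the following facts from [GT1, §§5, 7–9], which builds on [Pr2]. They hold in all types under the standard hypotheses.

**(W1)** Let $\mathfrak v$ be a graded complement to $[\mathfrak g,e]$. The action gives an isomorphism $M\times(e+\mathfrak v)\cong e+\mathfrak m^\perp$. Write $\pi:e+\mathfrak m^\perp\to S$ for the quotient by $M$. Then $k[S]$ is a polynomial ring, positively graded by the Kazhdan grading.

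**(W2)** For the Kazhdan filtration, $\operatorname{gr}\mathcal W=k[S]$. The commutator induces the bracket $\{F,F'\}(x)=\kappa(x,[\nabla F,\nabla F'])$, computed using any extensions to $\mathfrak g$.

**(W3)** For homogeneous $F\in k[S]$, the $p$-centre of $\mathcal W$ contains an element $\xi(F)$ with symbol $F^p$. The algebra $\mathcal W$ is finite over its $p$-centre. For $x\in e+\mathfrak m^\perp$, the functor
$$\operatorname{Wh}E=\{v\in E:yv=\kappa(e,y)v\text{ for all }y\in\mathfrak m\}$$
is an equivalence from $U_x(\mathfrak g)$-modules to the $\mathcal W$-modules on which every $\xi(F)$ acts by $F(\pi x)^p$. It divides dimensions by $p^d$.

Put $\mathcal E=\operatorname{Spec}\mathcal W^{\rm ab}$. By (W3), each $k$-point $\zeta$ of $\mathcal E$ has a *$p$-character* in $S$. It also has a spectrum, namely that of a $\mathfrak g$-module $E$ with $\operatorname{Wh}E=\zeta$. Different choices of $E$ differ by an $M$-twist. The $p$-character is $\Gamma$-equivariant and the spectrum is $\Gamma$-invariant. Minimal $U_e(\mathfrak g)$-modules are the points with $p$-character $\pi(e)$.

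**Lemma 3.** The map $A\mapsto\pi(x_A)$ is a graded $\Gamma$-equivariant isomorphism $\mathcal A\to S$.

*Proof.* These are positively graded affine spaces of equal dimension. So it suffices to show that the differential at $A_0$ is injective.

Let $B$ lie in its kernel, and let $\tau^2=0$. Then $V_{A_0+\tau B}$ is a trivial deformation of the $k[u]$-module $V$. So $\varepsilon_i$ has a lift killed by $u^{\lambda_i}$. The relation given by column $i'$ then shows that $\sum_lB_{li'}\varepsilon_l\in u^{\lambda_i}V$. Since $B$ is small, $B=0$. ∎

We identify $\mathcal A$ with $S$. Let $R$ be the quotient of $k[S]$ by the ideal generated by all Poisson brackets. By (W2), $R$ surjects onto $\operatorname{gr}\mathcal W^{\rm ab}$.

For a polynomial matrix $Z$ put $Z\cdot A=Z^*A+AZ$. Call $A\in\mathcal A(\Lambda)$ *stiff* if $Z\cdot A=0$ for every $Z\in\operatorname{Mat}_n\Lambda[u]$ such that $Z\cdot A$ is small.

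**Lemma 4.** Every $\Lambda$-point of $\operatorname{Spec}R$ is stiff. If $x\in e+\mathfrak m^\perp$ is a $k$-point with $\dim\mathfrak g^x=\dim\mathfrak g^e$, then $\pi(x)\in\operatorname{Spec}R$.

*Proof.* Let $A$ be a $\Lambda$-point of $\operatorname{Spec}R$, put $x=x_A$, and suppose that $Z\cdot A$ is small. With $\tau^2=0$, the matrix $A_\tau=(1+\tau Z^*)A(1+\tau Z)$ lies in $\mathcal A(\Lambda[\tau])$. Multiplication by $1+\tau Z^*$ is an isometry $V_A[\tau]\to V_{A_\tau}$ commuting with $u$. Hence $x_{A_\tau}=x+\tau[y,x]$ for some $y\in\mathfrak g\otimes\Lambda$.

Since $[y,x]\in\mathfrak m^\perp\otimes\Lambda$, the functional $\kappa(y,\cdot)$ kills $[\mathfrak m,x]$. By (W1), $y$ is therefore a $\Lambda$-combination of gradients $\nabla F(x)$, with $F\in k[S]$, and elements of $\mathfrak m$. All brackets vanish at $x$, so $dF'([y,x])=\kappa(x,[\nabla F',y])=0$ for every $F'\in k[S]$. Thus $A_\tau=A$ by Lemma 3.

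In the second statement, the form $\kappa(x,[\cdot,\cdot])$ has rank $2d$. The space $\mathfrak m$ is isotropic, and $\mathfrak m\cap\mathfrak g^x=0$ by (W1). So $\mathfrak m+\mathfrak g^x$ is maximal isotropic. Each $\nabla F(x)$ is orthogonal to it, and hence lies in it. All brackets therefore vanish at $x$. ∎

## 5. The zero scheme of the Poisson structure

For $y=(P_i,\theta_j)\in X$ put
$$h_i=u^{g_i-2m_i}P_i(u^2),\qquad f_i=h_i\prod_{l>i}(h_l+\theta_l^2u^{-2}),$$
$$A(y)=\operatorname{diag}(f_i)\,C+\sum_{j\in\Delta}\theta_ju^{-1}f_{j+1}(\mathsf E_{j,j+1}-\mathsf E_{j+1,j}),$$
where the $\mathsf E_{il}$ are matrix units.

Grade $k[X]$ by giving $\theta_j$ degree $g_j+2$, and the coefficient of $t^{m_i-r}$ in $P_i$ degree $4r$. We call these functions the *coordinates* of $X$, and write $q_i=P_i(0)$. Let $\sigma_i$ negate $\theta_i$ and fix the other coordinates. The coordinates of $\mathfrak z_J$ have degree $2$. Call $z\in\mathfrak z_J$ *regular* if the numbers $\pm z_{i,s}$ are all distinct.

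**Lemma 5.** The map $y\mapsto A(y)$ is a graded $\Gamma$-equivariant closed embedding $X\to\operatorname{Spec}R$. The Jordan form of $x_{A(y)}$ determines $y$ up to $\Gamma$.

If $y=\psi_J(z)$ with $z$ regular, then $x_{A(y)}$ has semisimple eigenvalues $\pm z_{i,s}$, each of multiplicity $i$. Its generalised kernel has Jordan type $\lambda^J$.

*Proof.* Let $y$ have support $J$, and put $\nu_i=|J\cap\{i-1,i+1\}|$. Define
$$\tilde h_j=u^2h_j+\theta_j^2\ \ (j\in J),\qquad \tilde h_i=u^{-\nu_i}h_i\ \ (i\notin J),\qquad \delta_i=\prod_{l\ge i}\tilde h_l .$$
The $\tilde h_i$ are polynomials. Indeed, if $g_i$ is odd then $\nu_i\le1$. If $g_i$ is even and $\nu_i>0$, then $u^2\mid h_i$ by (1).

Counting powers of $u$ gives $f_i=\delta_i$ for $i\notin J\cup(J+1)$. It also shows that the block of $A(y)$ at $\{j,j+1\}$, for $j\in J$, is
$$\delta_{j+1}\begin{pmatrix}uh_j&\theta_j\\-\theta_j&u\end{pmatrix}.$$
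Thus $A(y)\in\mathcal A$. As $\theta_j\ne0$, this block has invariant factors $\delta_j,\delta_{j+1}$. So the $\delta_i$ are the invariant factors of $x_{A(y)}$.

We have $J=\{i:\deg\delta_i=\lambda_i+1\}$. The ratios $\delta_i/\delta_{i+1}$ then determine all $P_i$ and $\theta_j^2$, and hence determine $y$ up to $\Gamma$.

For $y=\psi_J(z)$ with $z$ regular, we have $\tilde h_i=u^{\lambda^J_i-\lambda^J_{i+1}}\prod_s(u^2-z_{i,s}^2)$. This gives the stated Jordan form. By Lemmas 1 and 4 these points map into $\operatorname{Spec}R$. They are dense in the reduced variety $X$, so the whole map factors through $\operatorname{Spec}R$.

Finally, the linear terms of the $f_i$ determine those of the $h_i$, and $\theta_j$ is the coefficient of $u^{\lambda_{j+1}-1}$ in $A_{j,j+1}$. So the graded map $k[\mathcal A]\to k[X]$ is surjective. ∎

The next bound is due to Premet and Topley [PT1]. It has a short proof in this model.

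**Lemma 6.** The tangent space of $\operatorname{Spec}R$ at $A_0$ has dimension at most $|\Delta|+\sum m_i$.

*Proof.* Let $A_0+\tau B$ be stiff, with $\tau^2=0$, and suppose that $Z\cdot A_0=0$. A hermitian matrix whose $(i,l)$ entry is divisible by $u^{\min(\lambda_i,\lambda_l)}$ for all $i,l$ has the form $Z_1\cdot A_0$. To see this, take $A_0Z_1$ to be its lower triangular part with the diagonal halved. Applying stiffness to $Z-\tau Z_1$ for a suitable $Z_1$ therefore gives
$$(Z\cdot B)_{il}\equiv0\pmod{u^{\min(\lambda_i,\lambda_l)}}.$$
Call a maximal set of indices with equal parts a *class*. We make three choices of $Z$.

(a) Let $Z$ be constant, in the orthogonal or symplectic Lie algebra of one class. This shows that entries of $B$ between distinct classes vanish unless both classes are singletons. It also shows that the block of $B$ at a class is a polynomial multiple of the block of $C$. The one exception is a self-dual class of size two, where a skew-symmetric term may be added. Write $B_{i'i}=b_iC_{i'i}$. Then $b_i$ depends only on the class of $i$.

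(b) Let $Z=u\mathsf E_{ii}$ with $i$ self-dual. This shows that for $l\ne i$ the entry $B_{il}$ is a scalar multiple of $u^{\min(\lambda_i,\lambda_l)-1}$.

(c) For $i<l$ in distinct classes, let $Z=\mathsf E_{il}\pm u^{\lambda_i-\lambda_l}\mathsf E_{l'i'}$, with the sign that makes $Z\cdot A_0=0$. The $(l,s)$ entry gives $B_{is}=0$ for $s>l$. For $l=i+1$, the $(i',l)$ entry gives $b_i\equiv u^{g_i}b_{i+1}\pmod{u^{\lambda_{i+1}}}$.

So $B$ is determined by the $b_i$ and by one scalar for each 2-step. Put $b_{n+1}=0$. Then $b_i-u^{g_i}b_{i+1}$ involves only powers $u^s$ with $\lambda_{i+1}\le s<\lambda_i$ and $s\equiv\lambda_i \pmod 2$. There are $m_i$ such powers. ∎

**Proposition 7.** The surjection $R\to k[X]$ is an isomorphism.

*Proof.* Let $R_+$ be the ideal of elements of positive degree. By Lemma 6 the kernel lies in $R_+^2$. Lift the coordinates of $X$ to homogeneous $\Gamma$-eigenvectors in $R$, keeping their names. These lifts generate $R$. For $\theta_j$ we take the coefficient of $u^{\lambda_{j+1}-1}$ in $A_{j,j+1}$, where $A\in\mathcal A(R)$ is the universal point.

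It suffices to prove that
$$\theta_jq_i\in R_+^3\quad(i\in\partial j),\qquad \theta_j\theta_{j+1}\in R_+^3.\tag4$$
Indeed, $\bigoplus R_+^s/R_+^{s+1}$ is then a graded quotient of $k[X]$. So each graded piece of $R$ has dimension at most that of the corresponding piece of $k[X]$.

*The relations $\theta_jq_i$.* Work over $\Lambda=R/(\theta_l:l\ne j)$. Each $\sigma_i$ with $i\ne j$ acts trivially on $\Lambda$, but negates $A_{rs}$ for $r\le i<s$. So $A$ is block diagonal. Its blocks are $\{j,j+1\}$, the pairs, and singletons.

Index the block at $\{j,j+1\}$ by $1,2$. Put $f=A_{22}$, $b=A_{12}$ and $\theta=\theta_j$. Let $h$ be the polynomial part of $A_{11}/f$, which is even. Then
$$\begin{pmatrix}0&1\\-h&0\end{pmatrix}\cdot A=\begin{pmatrix}-h(b+A_{21})&A_{11}-hf\\A_{11}-hf&b+A_{21}\end{pmatrix}$$
is small. By stiffness $A_{11}=hf$ and $A_{21}=-b$. Next,
$$\begin{pmatrix}-\theta&u\\uh&\theta\end{pmatrix}\cdot A=2(ub-\theta f)\begin{pmatrix}h&0\\0&-1\end{pmatrix}$$
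is small, so $ub=\theta f$. The block and its inverse are therefore
$$f\begin{pmatrix}h&\theta/u\\-\theta/u&1\end{pmatrix},\qquad \frac1{f(h+\theta^2u^{-2})}\begin{pmatrix}1&-\theta/u\\\theta/u&h\end{pmatrix}.\tag5$$

Now let $A'$ and $A''$ be two diagonal blocks, with $A'$ the earlier one. Take $Z$ with only the two off-diagonal blocks $Z_{12},Z_{21}$ joining them. Choose $Z_{12}$ arbitrarily, and let $-Z_{21}^*$ be the polynomial part of $A'Z_{12}A''^{-1}$. Then $A'Z_{12}+Z_{21}^*A''$ has the form $O(u^{-1})A''$. So $Z\cdot A$ is small, and hence zero. Therefore *every entry of $A'$ times every entry of $A''^{-1}$ is a polynomial.*

If $j+1\in\partial j$, then either $j+2$ is a singleton block or $j+1=n$. Put $H=f/A_{j+2,j+2}$ in the first case and $H=f$ in the second. If $j-1\in\partial j$, then $j-1$ is a singleton block, and we put $H=A_{j-1,j-1}/\big(f(h+\theta^2u^{-2})\big)$.

In each case (5) shows that both $H$ and $\theta H/u$ are polynomials. So $\theta H(0)=0$. The image of $H$ over $k[X]/(\theta_l:l\ne j)$ is $h_i$, where $i$ is the corresponding element of $\partial j$. Hence $H(0)\equiv q_i$ modulo $\Lambda_+^2$.

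We have shown that $\theta_jq_i\in R_+^3+(\theta_l:l\ne j)$. A monomial with the $\Gamma$-weight of $\theta_j$ that involves $\theta_l$, for $l\neq j$, is divisible by $\theta_j\theta_l^2$. Projecting to this weight space gives $\theta_jq_i\in R_+^3$.

*The relations $\theta_j\theta_{j+1}$.* Put $\theta=\theta_j$ and $\theta'=\theta_{j+1}$. Work modulo $\theta^2$, $\theta'^2$ and all the other generators. As before, $\{j,j+1,j+2\}$ is a diagonal block. Index it by $1,2,3$. The $\Gamma$-weights and degrees force
$$A_{ll}=u^{\lambda_l},\qquad A_{12}=-A_{21}=\theta u^{\lambda_2-1},\qquad A_{23}=-A_{32}=\theta'u^{\lambda_3-1},$$
with $A_{13}$ and $A_{31}$ divisible by $\theta\theta'$. Direct multiplication gives
$$(u\mathsf E_{22}-\theta\mathsf E_{21}+\theta'\mathsf E_{32})\cdot A=\theta\theta'u^{\lambda_3-1}(\mathsf E_{31}-\mathsf E_{13}).$$
This is small, so $\theta\theta'=0$ in the quotient. Projecting to the $\Gamma$-weight of $\theta\theta'$ in $R$ completes the proof of (4). ∎

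## 6. Families of induced modules

Let $J$ be closed. Given a $J$-datum, regard $z\in\mathfrak z_J$ as the central element of $\mathfrak l$ acting on $V_{i,s}$ by $z_{i,s}$. Let $\mathsf P\supseteq L$ be the connected groups with Lie algebras $\mathfrak p\supseteq\mathfrak l$.

**Lemma 8.** A $J$-datum exists. Given any $J$-datum, we can conjugate $L$ in $\mathsf P$, and interchange $V_{j,1}$ with $V_{j,1}^*$ for some $j\in J$, so that $\mathfrak z_J\subseteq\mathfrak g(0)$ and $\pi(e+z)=\psi_J(z)$ for all $z$.

*Proof.* Take any parabolic with a Levi factor of the required form, and any $e_0$ of type $\lambda^J$. The set $G\cdot(\mathfrak z_J+\overline{Le_0}+\mathfrak n)$ is closed. By Lemma 5 it contains $x_{A(\psi_J(z))}$ for regular $z$, so it contains $e$. After conjugating, we may assume that $e\in\overline{Le_0}+\mathfrak n$.

By Lemma 1, this irreducible $\mathsf P$-stable variety has dimension $\dim\mathsf P-\dim G^e$. Hence $\mathsf Pe$ is dense in it, and $\dim\mathsf P^e=\dim G^e$. In particular $e\in Le_0+\mathfrak n$, which proves existence.

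The same dimension argument applies to every $J$-datum. The dense orbit $\mathsf Pe$ is stable under scalars. So the stabilisers of the line $ke$ in $\mathsf P$ and in $G$ have the same dimension, and $\gamma(k^\times)\subseteq\mathsf P$. Conjugating $L$, we may assume that $\gamma(k^\times)\subseteq L$. Then $\mathfrak z_J\subseteq\mathfrak g(0)$.

For regular $z$, the element $e+z$ is conjugate to $e_0+z$. By Lemma 4 and Proposition 7, $\pi(e+z)\in X$. By Lemma 5 it equals $\sigma\psi_J(z)$ for some $\sigma\in\Gamma$. As $\mathfrak z_J$ is irreducible, one $\sigma$ works for all $z$. Interchanging $V_{j,1}$ and $V_{j,1}^*$ changes only the sign of $\theta_j$, so we can remove $\sigma$. ∎

Put $\wp(a)=a-a^{1/p}$, applied to each coordinate. This map is additive and commutes with signed permutations. Its kernel is $\mathfrak z_J(\mathbb F_p)$. For any $a\in\mathfrak z_J$ put $x=e+\wp(a)$ and
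$$I_J(a)=U_x(\mathfrak g)\otimes_{U_x(\mathfrak p)}(k_{a-\rho}\otimes K_{\lambda^J}).$$
By Lemma 1 this module has dimension $p^d$.

Let $\mathfrak n^-$ be the opposite nilradical. The underlying space of $I_J(a)$ is $U_e(\mathfrak n^-)\otimes K_{\lambda^J}$, and the action of $\mathfrak g$ depends polynomially on $a$. By (W3) the spaces $\operatorname{Wh}I_J(a)$ have constant dimension one. They form a line bundle, and so define a morphism $\phi_J:\mathfrak z_J\to\mathcal E$.

For a sparse set $J$ that is not closed, let $\phi_J$ be the restriction of $\phi_{\bar J}$ to $\mathfrak z_J$. Write $\langle a\rangle=\sum_{i,s}\langle i,a_{i,s}\rangle$.

**Lemma 9.** Let $J$ be sparse. The point $\phi_J(a)$ has $p$-character $\psi_J(\wp(a))$, and
$$\operatorname{sp}\phi_J(a)=\beta_0+\langle a\rangle+\sum_{i\in\partial J}\langle i,\tfrac12\rangle-\sum_{j\in J}\langle j,0\rangle.\tag6$$
The map $\phi_J^*:\mathcal W\to k[\mathfrak z_J]$ is filtered, and $\operatorname{gr}\phi_J^*=\psi_J^*$.

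*Proof.* All the statements pass from $\bar J$ to $J$, so assume that $J$ is closed. The $p$-character is given by Lemma 8.

For an $\mathfrak l$-module $E$ with the appropriate $p$-character, let $\operatorname{Ind}E$ be the module induced from $E\otimes k_{-\rho}$. We have $\mathrm{Cas}_{\mathfrak g}\equiv\mathrm{Cas}_{\mathfrak l}+2\rho$ modulo $U(\mathfrak g)\mathfrak n$, where $\rho$ is viewed in $\mathfrak l$ through $\kappa$. So $\mathrm{Cas}_{\mathfrak g}$ acts on $\operatorname{Ind}E$ as $\operatorname{Ind}(\mathrm{Cas}_{\mathfrak l}|_E)-\kappa(\rho,\rho)$.

Take $E=k_a\otimes K_{\lambda^J}$. By the tensor identity, $V\otimes\operatorname{Ind}E$ has a filtration with quotients $\operatorname{Ind}(V''\otimes E)$, where $V''$ runs over the spaces $V_{i,s}$, $V_{i,s}^*$ and $V_0$. On these quotients $\omega_{\operatorname{Ind}E}$ acts respectively by $\frac i2+a_{i,s}$, by $\frac i2-a_{i,s}$, and by $\operatorname{Ind}\omega_{K_{\lambda^J}}$. Proposition 2 and Lemma 1 now give (6).

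Let $F_s$ be homogeneous generators of $k[S]$, of degrees $D_s$, with lifts $\tilde F_s\in\mathcal W$. Put $\delta=\max\big(1,\max_s\deg(\phi_J^*\tilde F_s)/D_s\big)$. Then $\phi_J^*$ sends filtration degree $D$ into degree at most $\delta D$.

By (W3), the element $\tilde F_s^p-\xi(F_s)$ has filtration degree at most $pD_s-1$. Moreover
$$\phi_J^*\xi(F_s)(a)=(\psi_J^*F_s)(\wp(a))^p=(\psi_J^*F_s)(a)^p+\text{terms of degree}<pD_s .$$
If $\delta>1$, an index attaining the maximum would give $p\delta D_s\le\max\big(pD_s,\delta(pD_s-1)\big)$, which is false. So $\delta=1$. Comparing terms of degree $pD_s$ shows that the part of $\phi_J^*\tilde F_s$ of degree $D_s$ is $\psi_J^*F_s$. ∎

Call a tuple $a$ *generic* if the numbers $\pm a_{i,s}$ are all distinct modulo $\mathbb F_p$. Then none of them lies in $\mathbb F_p$. Looking at each coset $a_{i,s}+\mathbb F_p$ separately gives the following.

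**(G1)** If $a$ is generic, $b\equiv a$ modulo $\mathbb F_p$, and $\langle a\rangle-\langle b\rangle$ is supported on $\mathbb F_p$, then $b=a$.

The fibres of $\psi_J$ are the $W_J$-orbits. So Lemma 9 and (G1) imply:

**(G2)** If $a$ is generic, and $\phi_J(a)$ and $\phi_J(b)$ have the same $p$-character and the same spectrum, then $b\in W_Ja$.

## 7. Proofs of Theorems A and B

**Step 1: a covering of $\mathcal E$.** By Proposition 7, $k[X]$ surjects onto $\operatorname{gr}\mathcal W^{\rm ab}$. Lift the coordinates of $X$ to $\Gamma$-eigenvectors in the corresponding filtered pieces of $\mathcal W^{\rm ab}$. We denote the lifts by tildes. Each filtered piece is spanned by the monomials in these lifts of at most that degree.

The product $\tilde\theta_j\tilde\theta_{j+1}$ is a combination of monomials of lower degree and the same $\Gamma$-weight. There are no such monomials, so $\tilde\theta_j\tilde\theta_{j+1}=0$.

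Likewise, for $i\in\partial j$, the product $\tilde\theta_j\tilde q_i$ is a combination of monomials of lower degree that are divisible by $\tilde\theta_j$. So there is a $\Gamma$-invariant lift $\tilde q_{ij}$ of $q_i$ with
$$\tilde\theta_j\tilde q_{ij}=0.\tag7$$

For sparse $J$, define $\mathcal E_J\subseteq\mathcal E$ by the equations
$$\tilde\theta_l=0\quad(l\notin J),\qquad \tilde q_{ij}=0\quad(j\in J,\ i\in\partial j).$$
These $\Gamma$-stable subschemes cover the points of $\mathcal E$. The ring $k[\mathcal E_J]$ is generated by the lifts of the coordinates of $X_J$.

**Step 2: each $\mathcal E_J$ is $Y_J$.** First let $J$ be closed. For $j\in J$, Lemma 9 gives $\phi_J^*\tilde\theta_j\ne0$. So $\phi_J^*\tilde q_{ij}=0$ by (7).

For $l\in\Delta\setminus J$ there is some $i\in\partial l\setminus\partial J$, because $J$ is closed. Then $\psi_J^*q_i\ne0$, so $\phi_J^*\tilde q_{il}\ne0$, and hence $\phi_J^*\tilde\theta_l=0$. Thus $\phi_J$ maps into $\mathcal E_J$.

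The generators of $k[\mathcal E_J]$ pull back to polynomials whose leading terms are the basic invariants of $W_J$. So $k[\mathcal E_J]$ is a polynomial ring, and $k[\mathfrak z_J]$ is free over it of rank $|W_J|$. The Jacobian of $\phi_J$ has leading term the Jacobian of $\psi_J$, which is nonzero because $\psi_J$ is separable.

Hence $\phi_J$ maps onto $\mathcal E_J$, and its general fibre has $|W_J|$ points. By (G2) such a fibre lies in one $W_J$-orbit, so it is that orbit. Therefore $\phi_J$ is $W_J$-invariant. By the statement on leading terms,
$$\phi_J=\bar\phi_J\circ\upsilon_J\quad\text{for an isomorphism}\quad\bar\phi_J:Y_J\to\mathcal E_J .$$

Let $j\in J$, let $a$ be generic, and obtain $a'$ from $a$ by negating one coordinate $a_{j,s}$. The points $\sigma_j\phi_J(a)$ and $\phi_J(a')$ of $\mathcal E_J$ have the same $p$-character and spectrum. By (G2) they are equal. So $\phi_J^*\tilde\theta_j$ is odd in each $a_{j,s}$, and is divisible by their product. It therefore equals its leading term:
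$$\bar\phi_J^*\tilde\theta_j=\theta_j.\tag8$$

Now let $J$ be any sparse set, and let $\bar\phi_J$ be the restriction of $\bar\phi_{\bar J}$ to $Y_J$. By (8) it is a closed embedding into $\mathcal E_J$. Since $k[\mathcal E_J]$ has $\dim Y_J$ generators, it is an isomorphism onto $\mathcal E_J$. Again $\phi_J=\bar\phi_J\circ\upsilon_J$.

**Step 3: gluing.** Let $J'=J\sqcup\{j\}$ be sparse, and put $I=\partial J'\setminus\partial J\subseteq\{j-1,j+1\}$. Write points of $\mathfrak z_{J'}$ as $(a,c)$, where $c$ is the extra coordinate at $j$. Write points of $\mathfrak z_J$ as $(a,b)$, where $b=(b_i)_{i\in I}$ lists the extra coordinates at $I$.

The intersection $Y_J\cap Y_{J'}$ consists of the points $\upsilon_{J'}(a,0)=\upsilon_J(a,\frac12)$, where $\frac12$ denotes the constant tuple. We claim that
$$\phi_{J'}(a,0)=\phi_J(a,\tfrac12).\tag9$$

We may assume that $a$ is generic. By (8) the left side lies in $\mathcal E_J$, so it equals some $\phi_J(a',b)$. Comparing $p$-characters and applying an element of $W_J$, we may assume that $a'\equiv a$ modulo $\mathbb F_p$ and that all $b_i\in\mathbb F_p$. By (6),
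$$\langle a\rangle-\langle a'\rangle=\sum_{i\in I}\big(\langle i,b_i\rangle-\langle i,\tfrac12\rangle\big).$$
The right side is supported on $\mathbb F_p$. So $a'=a$ by (G1), and the right side vanishes.

If $b_i=\pm\frac12$, the $i$th summand is zero. Otherwise its two terms have disjoint supports, and the absolute values of its coefficients add up to $4i$. These coefficients are integers, not residues modulo $p$. Since $4(j-1)\ne4(j+1)$, nonzero summands cannot cancel. Hence $b_i=\pm\frac12$ for all $i\in I$. The sign changes of the $b_i$ lie in $W_J$, which proves (9).

Suppose that $y\in Y_J$ has support $J_0$. Removing the elements of $J\setminus J_0$ one at a time and using (9) gives $\bar\phi_J(y)=\bar\phi_{J_0}(y)$. So the maps $\bar\phi_J$ agree on all intersections.

**Step 4: Theorem B over $k$.** Expand the $P_i$ in powers of $t-\frac14$. Then the $Y_J$ are coordinate subspaces, and weighted degree filters $k[Y]$ with $\operatorname{gr}k[Y]=k[X]$. Polynomials on coordinate subspaces that agree on intersections glue to a polynomial on the union, without raising the degree. This is seen by comparing the coefficients of each monomial.

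The $\bar\phi_J$ therefore glue to a morphism $\phi:Y\to\mathcal E$. By Lemma 9 the map $\phi^*$ is filtered, and the composite
$$k[X]\twoheadrightarrow\operatorname{gr}\mathcal W^{\rm ab}\xrightarrow{\ \operatorname{gr}\phi^*\ }\operatorname{gr}k[Y]=k[X]$$
is the identity. So $\phi^*$ is an isomorphism of filtered algebras.

**Step 5: Theorem A.** Every point of $Y$ is $\upsilon_J(a)$ for some closed $J$. Its $p$-character $\psi_J(\wp(a))$ equals $\pi(e)$ exactly when $a\in\mathfrak z_J(\mathbb F_p)$. The roots of $u^2P_i(u^2)+\theta_i^2$ are the $\pm a_{i,s}$, possibly together with $0$ and $\pm\frac12$. With (W3) and Lemma 1, this proves parts 1 and 2.

For part 3, sort the points by their support $J$. Those with support $J$ correspond to the $W_J$-orbits of tuples $a\in\mathfrak z_J(\mathbb F_p)$ with $a_{j,s}\ne0$ for all $j\in J$ and all $s$. The Weyl group of type $B_r$ has $\binom{\ell+r}r$ orbits on $\mathbb F_p^r$. The Weyl group of type $D_r$ has $2\binom{\ell+r-1}r$ orbits on $(\mathbb F_p^\times)^r$. This gives the formula. ∎

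**Step 6: Theorem B over $\mathbb C$.** PBW generators of the complex finite $W$-algebra, and their commutation relations, are defined over a finitely generated ring $\Lambda\subset\mathbb C$ containing $\frac12$. After enlarging $\Lambda$, they specialise to those of the modular $W$-algebra under every homomorphism $\Lambda\to\overline{\mathbb F}_p$. See [Pr3, §2] and [GT1, §1].

Let $B$ be the abelianisation of this $\Lambda$-form. By generic freeness we may assume that each graded piece of $\operatorname{gr}B$ is free over $\Lambda$.

The filtered homomorphisms $\Lambda[Y]\to B$ that are surjective on associated graded algebras form a $\Lambda$-scheme of finite type. By Step 4, its fibre over every closed point is nonempty. By Chevalley's theorem so is its generic fibre.

We obtain a filtered map $\mathbb C[Y]\to B\otimes_\Lambda\mathbb C$ that is surjective on associated graded algebras. Both of those algebras have the Hilbert series of $k[X]$, so the map is an isomorphism. ∎

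## 8. Proof of Theorem C

Facts (W1)–(W3) hold in this setting. Identify $S$ with $e+\mathfrak v$, and give $\mathcal E$ its reduced structure. For $\zeta\in\mathcal E$ with $p$-character $x\in e+\mathfrak v$, let $E_\zeta$ be the corresponding simple $U_x(\mathfrak g)$-module. It has dimension $p^d$.

The $E_\zeta$ are the fibres of a coherent sheaf on $\mathcal E$. This sheaf is the quotient of $Q\otimes_{\mathcal W}k[\mathcal E]$ by the ideal of $e+\mathfrak v$ in the $p$-centre of $U(\mathfrak g)$. Its fibre dimension is constant, so it is a vector bundle.

As $E_\zeta$ is simple, it is induced from $\mathfrak p=\mathfrak l\oplus\mathfrak n$ exactly when it has a $\mathfrak p$-stable subspace of dimension $p^{d-\dim\mathfrak n}$ killed by $\mathfrak n$. This is a closed condition on $\zeta$, $\mathfrak p$ and the subspace. Partial flag varieties and Grassmannians are proper. So the set of $\zeta$ for which $E_\zeta$ is induced from a proper parabolic subalgebra is closed.

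This set contains every $\zeta$ with $x\ne e$. Indeed, Premet's theorem gives $\dim Gx\le2d$. If $x$ were nilpotent, the contracting $k^\times$-action on $e+\mathfrak v$ would give a curve in $Gx\cap(e+\mathfrak v)$ with limit $e$. Then $Gx=Ge$, which contradicts transversality. So $x_s\ne0$, the Levi subalgebra $\mathfrak g^{x_s}$ is proper, and $E_\zeta$ is induced by [FP, Theorem 3.2].

Only finitely many points of $\mathcal E$ have $x=e$. The closed set above therefore contains every non-isolated point.

Finally, by (W2), $\mathcal E$ is cut out in affine space of dimension $\dim\mathfrak g^e$ by the commutation relations between PBW generators. Their degrees are bounded in terms of the root system. Bézout's inequality then bounds the number of isolated points independently of $p$. ∎
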